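# Subvarieties of Shimura varieties: a proof with one prime

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. The strategy
3. Some preliminaries
4. Galois conjugates and Hecke correspondences
5. Density of the stabilizer in a factor
6. Proof of the main result

## 1. Introduction

This article gives a short proof of a theorem of Edixhoven and Yafaev, which is a case of the conjecture below. Shimura data are as in [De, 2.1.1], and subvarieties of Hodge type as in [Mo1, §2]. We write $[x,g]$ for the point of $\mathrm{Sh}_K(G,X)(\mathbb C)$ given by $x\in X$ and $g\in G(\mathbb A_f)$.

**Conjecture 1.1 (André–Oort).** *A closed irreducible subvariety of a Shimura variety in which the special points are Zariski dense is of Hodge type.*

Wolfart's work on algebraic values of hypergeometric functions leads to curves containing infinitely many special points of a single CM type. The following result, [EY, Theorem 1.2], was proved to deal with them.

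**Theorem 1.2 (Edixhoven–Yafaev).** *Consider a Shimura datum $(G,X)$, a compact open subgroup $K\subset G(\mathbb A_f)$, and a faithful representation of $G$ on a finite-dimensional $\mathbb Q$-vector space $V$. Write $V_x$ for the $\mathbb Q$-Hodge structure defined by $x\in X$. Suppose that a closed irreducible curve $Z\subset \mathrm{Sh}_K(G,X)_{\mathbb C}$ contains infinitely many special points $[x,g]$ whose $V_x$ are isomorphic to each other. Then $Z$ is of Hodge type. This applies in particular when $Z$ contains infinitely many special points of one Hecke orbit.*

We use only a weak consequence of the hypothesis. For $x\in X$, let $\mu_x\colon\mathbb G_{m,\mathbb C}\to G_{\mathbb C}$ be the Hodge cocharacter. Given a number field $F\subset\mathbb C$, call $[x,g]$ *$F$-special* if it is special and $\mu_x$ is defined over $F$. This is independent of the representative $(x,g)$. Our argument works in every dimension and gives the following.

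**Theorem 1.3.** *Let $Z$ be a closed irreducible subvariety of $\mathrm{Sh}_K(G,X)_{\mathbb C}$. If, for some number field $F\subset\mathbb C$, the $F$-special points are Zariski dense in $Z$, then $Z$ is of Hodge type.*

Both statements are known, and our contribution is the proof. The proof in [EY] has two cases. It combines a lower bound for Galois orbits, an upper bound for intersection numbers, Chebotarev's theorem, and the irreducibility of Hecke images, which comes from Nori's strong approximation theorem. Klingler and Yafaev [KY, Theorem 1.2.1(2)], building on [UY], extended that method to all dimensions; their unconditional result for special points is essentially Theorem 1.3. Richard and Yafaev [RY] gave another proof, using height estimates, the Pila–Wilkie theorem and the Ax–Lindemann theorem. Conjecture 1.1 itself is proved in [PST]. All these proofs need lower bounds for Galois orbits.

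Here nothing is counted, and none of the tools just listed is used. Beyond generalities on Shimura varieties, we need the reciprocity law that defines canonical models and André's theorem on monodromy. Both are also used in [EY]. When $\dim Z>1$ we use resolution of singularities once.

The closest earlier arguments are those that work at one fixed prime: [Mo2, §5], [EY, §7.3], [Ya], and [Br] for Drinfeld modules. They assume that the conductors of the special points are trivial or bounded at that prime. Lemma 4.2, a computation of a few lines, makes this assumption unnecessary. The idea behind it is familiar in homogeneous dynamics, where tori of growing local discriminant degenerate to unipotent groups; compare [ELMV] and [RYZ]. Studying the stabilizer of an analytic component of the inverse image of $Z$ goes back to [Ed, §6]. Section 5 adapts the Lie algebra and volume argument of [EY, §6]. Applying it to this stabilizer, with the volume of $Z$ in place of that of the ambient space, is what removes Nori's theorem.

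The method needs one prime that suits all the special points at once, so it does not give Conjecture 1.1 in general.

## 2. The strategy

We begin with the customary reductions. Let $\phi\colon(G_1,X_1)\to(G_2,X_2)$ be a morphism of Shimura data that is either injective or the passage to the adjoint datum. Let $g_0\in G_2(\mathbb A_f)$, and suppose that $\phi(K_1)\subset g_0K_2g_0^{-1}$. The morphism
$$
f\colon \mathrm{Sh}_{K_1}(G_1,X_1)_{\mathbb C}\longrightarrow \mathrm{Sh}_{K_2}(G_2,X_2)_{\mathbb C},\qquad [x,g]\longmapsto[\phi\circ x,\phi(g)g_0],
$$
is finite. Images under $f$ of subvarieties of Hodge type are of Hodge type, and so are the irreducible components of their inverse images. Moreover, every closed irreducible subvariety lies in the image of such an $f$, with $\phi$ the inclusion of its generic Mumford–Tate group (the Mumford–Tate group of a very general point). For these standard facts see [Mo1, §2, especially 2.8 and 2.9] and [Pi, §§2 and 4].

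**Proposition 2.1.** *In proving Theorem 1.3 for subvarieties of a given dimension, one may assume that:*

1. *$G$ is adjoint and is the generic Mumford–Tate group of $Z$;*
2. *$K$ is neat and is a product of compact open subgroups, one for each $\mathbb Q$-simple factor of $G$;*
3. *$Z$ lies in the image $S$ of $X^+\times\{1\}$, for a connected component $X^+$ of $X$.*

*Proof.* Suppose that $f$ maps a closed irreducible subvariety $Z_1$ onto $Z_2$. As $f$ is finite, $Z_1$ is an irreducible component of $f^{-1}Z_2$, of the same dimension as $Z_2$. Hence one of the two is of Hodge type if and only if the other is. Since $\mu_{\phi\circ x}=\phi\circ\mu_x$, images of $F$-special points are $F$-special, and so are their inverse images if $\phi$ is injective. We may therefore replace $Z$ by its image under $f$. When $\phi$ is injective, we may also replace $Z$ by a component of $f^{-1}Z$ that maps onto it.

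To obtain (1), pull back to the generic Mumford–Tate group and then pass to the adjoint group. To obtain (2), pull back to a smaller level. Now $Z$ lies in the image of some $X^+\times\{g_0\}$. Pulling back along right translation by $g_0$, from level $g_0Kg_0^{-1}$, gives (3) and preserves (1) and (2). ∎

Until the end of Section 5 we assume the hypothesis of Theorem 1.3, conditions (1)–(3), and $\dim Z>0$.

Let $G(\mathbb Q)^+=G(\mathbb Q)\cap G(\mathbb R)^+$. As $G$ is adjoint, this is the stabilizer of $X^+$ in $G(\mathbb Q)$. The map $\pi\colon X^+\to S$, $x\mapsto[x,1]$, is an unramified Galois covering with group $\Gamma=G(\mathbb Q)^+\cap K$. Choose a connected component $Y^\circ$ of $\pi^{-1}(Z^{\rm sm})$, where $Z^{\rm sm}$ is the smooth locus, and let $Y$ be its closure in $X^+$. Then $Y$ is an irreducible component of the analytic set $\pi^{-1}Z$. The other components are its $\Gamma$-translates, so $\pi(Y)=Z$. Put
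$$
\Lambda=\{q\in G(\mathbb Q)^+ \mid qY=Y\},\qquad \Pi=\Lambda\cap\Gamma .
$$
The map $Y^\circ\to Z^{\rm sm}$ is a Galois covering with group $\Pi$.

The proof has two steps. In Section 4 we show that $\Pi$ has infinite index in $\Lambda$. The point is that every $F$-special point is linked to one of its Galois conjugates by a Hecke correspondence at a fixed prime $p$, whose size we can prescribe up to a factor $p^2$. There are only finitely many correspondences of such a size, so one of them serves for a dense set of points. It yields an element of $\Lambda$ of the same size.

In Section 5 we deduce that $\Lambda$ is not discrete, because $Z$ has finite volume. Its closure then contains a factor of $G(\mathbb R)^+$, and $Z$ splits as a product.

## 3. Some preliminaries

**3.1. The Galois action on special points.** The variety $\mathrm{Sh}_K(G,X)_{\mathbb C}$ has a canonical model over the reflex field; see [De, 2.2] and [Mi, §§12–14]. We recall its defining property. Special points are defined over $\overline{\mathbb Q}$. If $[x,g]$ is $F$-special, with Mumford–Tate torus $T$, then $F$ contains the reflex field, and we have the morphism
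$$
r_x\colon \mathrm{Res}_{F/\mathbb Q}\mathbb G_{m,F}\xrightarrow{\ \mu_x\ }\mathrm{Res}_{F/\mathbb Q}T_F\xrightarrow{\ \rm Norm\ }T .
$$
For every finite idèle $b$ of $F$, the point $[x,r_x(b)g]$ is conjugate to $[x,g]$ under $\mathrm{Gal}(\overline{\mathbb Q}/F)$.

Since $Z$ has a dense set of algebraic points, it is defined over a number field. Enlarging $F$ preserves our hypothesis, so we assume that $Z$ is defined over $F$.

Fix a prime $p\ge5$ and a place $v$ of $F$ with $F_v=\mathbb Q_p$. Such primes exist: the minimal polynomial of an integral generator of $F$ has a root modulo infinitely many primes, and Hensel's lemma applies to all but finitely many of them.

Through $F\subset F_v=\mathbb Q_p$, each $\mu_x$ defined over $F$ gives a homomorphism $\mathbb Q_p^*\to G(\mathbb Q_p)\subset G(\mathbb A_f)$. If $b$ is the idèle equal to $a\in\mathbb Q_p^*$ at $v$ and to $1$ elsewhere, then $r_x(b)=\mu_x(a)$. Consequently,
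$$
[x,\mu_x(a)]\in Z\quad\text{for all $F$-special } [x,1]\in Z \text{ and all } a\in\mathbb Q_p^*. \tag{3.1.1}
$$

**3.2. Monodromy.** André's theorem ([An]; see also [Mo1, Theorem 1.4]) is the following. *Consider a polarizable variation of $\mathbb Z$-Hodge structure on a smooth connected complex algebraic variety. If some fibre has a commutative Mumford–Tate group, then the identity component of the Zariski closure of the monodromy group is the derived group of the generic Mumford–Tate group.*

Apply this to the variation on $Z^{\rm sm}$ given by a $\Gamma$-stable lattice in the faithful representation $\mathfrak g=\mathrm{Lie}(G)$. Its monodromy group is $\Pi$, its generic Mumford–Tate group is the semisimple group $G$, and $Z^{\rm sm}$ contains special points. Hence
$$
\Pi \text{ is Zariski dense in } G. \tag{3.2.1}
$$

**3.3. Hecke correspondences and their size.** For $m\in G(\mathbb A_f)$, put
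$$
Z_m=\{[x,g]\ \mid\ [x,gkm]\in Z\text{ for some }k\in K\}.
$$
This is a Hecke image of $Z$, and it is Zariski closed. Indeed, $Z_m=\pi_1(\pi_2^{-1}Z)$, where $\pi_1$ and $\pi_2$ are the finite morphisms from level $K\cap mKm^{-1}$ to level $K$ that send $[x,g]$ to $[x,g]$ and to $[x,gm]$.

Choose a $\mathbb Z_p$-lattice in $\mathfrak g_{\mathbb Q_p}$ that is stable under the image of $K$ in $G(\mathbb Q_p)$. Let $\|\cdot\|$ be the associated operator norm on $\mathrm{End}(\mathfrak g_{\mathbb Q_p})$, that is, the largest $p$-adic absolute value of a matrix entry in a basis of the lattice. For $g\in G(\mathbb A_f)$ put $\|g\|=\|\mathrm{Ad}(g_p)\|$. This function is constant on each double coset $KgK$.

The adjoint representation identifies $G$ with a closed subgroup of $\mathrm{SL}(\mathfrak g)$. So, for each real $c$, the set $\{m\in G(\mathbb Q_p)\mid \|m\|\le c\}$ is compact. It therefore meets only finitely many of the open sets $KgK$.

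## 4. Galois conjugates and Hecke correspondences

This section contains the arithmetic half of the proof.

**Theorem 4.1.** *The function $\|\cdot\|$ is unbounded on $\Lambda$. In particular, $\Pi$ has infinite index in $\Lambda$.*

*Proof.* Let $R\ge1$. By 3.3, the set
$$
C=\{m\in G(\mathbb Q_p)\ \mid\ R<\|m\|\le p^2R\}
$$
is contained in a finite union of double cosets $Km_iK$ with $m_i\in C$.

Let $[x,1]$ be an $F$-special point of $Z$. By the axioms for a Shimura datum, the weights of $\mu_x$ on $\mathfrak g_{\mathbb Q_p}$ lie in $\{-1,0,1\}$. They are not all zero, as $\dim X>0$. Lemma 4.2 below gives $a\in\mathbb Q_p^*$ with $\mu_x(a)\in C$. Write $\mu_x(a)=km_ik'$ with $k,k'\in K$. Then (3.1.1) says that $[x,km_i]\in Z$, so $[x,1]\in Z_{m_i}$.

Thus finitely many closed sets $Z_{m_i}$ cover a dense subset of $Z$. As $Z$ is irreducible, $Z\subset Z_m$ for some $m\in C$.

Now let $y\in Y$. Since $[y,1]\in Z_m$ and $Z=\pi(Y)$, there are $k\in K$ and $y'\in Y$ with $[y,km]=[y',1]$. This means that $y=qy'$ and $km\in qK$ for some $q\in G(\mathbb Q)$. As $y$ and $y'$ both lie in $X^+$, we have $q\in G(\mathbb Q)^+$. Hence
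$$
Y\subset\bigcup_{q\in G(\mathbb Q)^+\cap KmK}qY .
$$
By Baire's theorem, an irreducible analytic set is not a countable union of proper closed analytic subsets. So $Y\subset qY$ for one such $q$. Both sets are irreducible of the same dimension, so $Y=qY$. Therefore $q\in\Lambda$ and $\|q\|=\|m\|>R$.

The second assertion follows because $\Pi\subset K$, so that $\|\cdot\|$ is constant on each coset of $\Pi$. ∎

**Lemma 4.2.** *Let $\mu$ be a nontrivial cocharacter of $\mathrm{GL}(\mathfrak g_{\mathbb Q_p})$, defined over $\mathbb Q_p$, with weights in $\{-1,0,1\}$. For every $R\ge1$ there is an $a\in\mathbb Q_p^*$ such that*
$$
R<\|\mu(a)\|\le p^2R .
$$

*Proof.* Let $P$ and $Q$ be the projectors onto the summands of weights $1$ and $-1$. Put $A=(P-Q)/2$ and $B=(P+Q)/2$. Then $A\neq0$, and
$$
\mu(a^{\pm1})-1=\pm\frac{(a-1)(a+1)}{a}\,A+\frac{(a-1)^2}{a}\,B .
$$
For $n\in\mathbb Z$ take $a_n=1+p^{-n}$. We have $|a_n-1|=p^n$ and, because $p\ge5$, also $|a_n|=|a_n+1|=\max(1,p^n)$.

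Since the norm is ultrametric and $|2|=1$, any two endomorphisms $U,W$ satisfy $\max(\|W+U\|,\|W-U\|)=\max(\|U\|,\|W\|)$. It follows that
$$
N_n:=\max_{\pm}\|\mu(a_n^{\pm1})-1\|=\max\bigl(p^n\|A\|,\ p^{\min(n,2n)}\|B\|\bigr).
$$
So $N_n\to0$ as $n\to-\infty$, $N_n\to\infty$ as $n\to+\infty$, and $N_n\le p^2N_{n-1}$ for all $n$.

For the least $n$ with $N_n>R$ we get $R<N_n\le p^2R$. Choose $a=a_n^{\pm1}$ with $\|\mu(a)-1\|=N_n$. As $N_n>1$, we have $\|\mu(a)\|=N_n$. ∎

*Remark 4.3.* The case of $\mathrm{PGL}_2$ shows why the conductor plays no role. A CM elliptic curve of conductor $p^n$, with $p$ split in the CM field, gives a vertex of the Bruhat–Tits tree at distance $n$ from the apartment of the torus. The element $\mu(p)$ moves this vertex a distance $2n+1$, which we cannot control. But for $0\le j<n$ the element $\mu(1+p^{n-j})$, which comes from inertia, moves it a distance exactly $2j$.

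## 5. Density of the stabilizer in a factor

We turn to the geometric half of the proof.

**Theorem 5.1.** *There is a nontrivial product $G_1$ of $\mathbb Q$-simple factors of $G$ such that the closure of $\Lambda$ in $G(\mathbb R)^+$ contains $G_1(\mathbb R)^+$. In particular, $G_1(\mathbb R)^+$ stabilizes $Y$.*

*Proof.* Give $X^+$ a $G(\mathbb R)^+$-invariant hermitian metric. It descends to $S$ and induces volume measures on $Y$ and $Z$. The measure on $Y$ is $\Lambda$-invariant, and $Y\setminus Y^\circ$ has measure zero. By Lemma 5.2 below, $\mathrm{vol}(Z^{\rm sm})$ is finite.

We first show that $\Lambda$ is not discrete in $G(\mathbb R)^+$. Suppose that it is. Let $D\subset X^+$ be a relatively compact open set that meets $Y$. As $G(\mathbb R)^+$ acts properly on $X^+$, the number $N$ of $\lambda\in\Lambda$ with $\lambda D\cap D\ne\emptyset$ is finite. Each point of $X^+$ then lies in $\lambda D$ for at most $N$ elements $\lambda\in\Lambda$.

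Take $\lambda_1,\dots,\lambda_n\in\Lambda$ such that the cosets $\Pi\lambda_i$ are distinct. The local isometry
$$
\coprod_{i=1}^n(\lambda_iD\cap Y^\circ)\xrightarrow{\ \pi\ }Z^{\rm sm}
$$
has fibres of at most $N$ points. Indeed, for $y\in Y^\circ$ the points over $\pi(y)$ correspond to the pairs $(i,\gamma)$ with $\gamma\in\Pi$ and $y\in\gamma\lambda_iD$, and the elements $\gamma\lambda_i$ are distinct. Therefore
$$
n\cdot\mathrm{vol}(D\cap Y)\le N\cdot\mathrm{vol}(Z^{\rm sm}).
$$
As $\mathrm{vol}(D\cap Y)>0$, this bounds $n$, contrary to Theorem 4.1.

The closure $L$ of $\Lambda$ is thus a Lie subgroup of $G(\mathbb R)^+$ of positive dimension. Its Lie algebra is stable under $\Pi$, so by (3.2.1) it is an ideal of $\mathfrak g_{\mathbb R}$. Hence the identity component $L^+$ equals $H(\mathbb R)^+$, where $H$ is a nontrivial product of simple factors of $G_{\mathbb R}$.

Since $L^+$ is open in $L$, the group $\Lambda\cap L^+$ is dense in $L^+$, and so Zariski dense in $H$. It consists of rational points of $G$. Hence $H$ is defined over $\mathbb Q$, and it gives the required $G_1$. Finally, $L$ stabilizes $Y$ because $Y$ is closed. ∎

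The following fact is well known. We include its proof.

**Lemma 5.2.** *The volume of $Z^{\rm sm}$ is finite.*

*Proof.* Let $\Delta$ be the unit disc and $\Delta^*=\Delta\setminus\{0\}$. The space $X^+$ is a bounded domain on which $G(\mathbb R)^+$ acts transitively by holomorphic isometries. Cauchy's estimate therefore bounds the length of $\varphi'(0)$ uniformly over all holomorphic maps $\varphi\colon\Delta\to X^+$. So these maps are uniformly Lipschitz for the Poincaré metric. Lifting to universal covers, we get a constant $c$ such that, for every holomorphic $\varphi\colon\Delta^*\to S$, the length of $\varphi'(z)$ is at most $c/(|z|\log|z|^{-1})$.

Let $d=\dim Z$. Embed $Z^{\rm sm}$ in a smooth projective variety as the complement of a divisor with normal crossings. For a curve this is the smooth completion; in general it exists by Hironaka's theorem. Choose finitely many coordinate polydiscs $\Delta^d$ with $(\Delta^*)^d\subset Z^{\rm sm}$, such that the smaller polydiscs $\{|z_j|<1/2 \text{ for all } j\}$ cover the compactification.

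The determinant of a positive hermitian matrix is at most the product of its diagonal entries. Applying the bound above in each variable, we see that on $(\Delta^*)^d$ the volume form has density at most
$$
\prod_{j=1}^d\frac{c^2}{|z_j|^2(\log|z_j|)^2}.
$$
This is integrable on the smaller polydisc, since $\int_0^{1/2}dr/(r(\log r)^2)$ is finite. ∎

## 6. Proof of the main result

*Proof of Theorem 1.3.* We use induction on $\dim Z$. If $\dim Z=0$, then $Z$ is a special point, which is of Hodge type. Otherwise we make the reductions of Proposition 2.1 and take $G_1$ as in Theorem 5.1.

Write $G=G_1\times G_2$, with $G_2$ possibly trivial. Accordingly $X^+=X_1^+\times X_2^+$ and, by condition (2), $S=S_1\times S_2$. We have $\dim S_1>0$, because the elements of $X$ project nontrivially to each $\mathbb Q$-simple factor of $G$ [De, (2.1.1.3)].

The group $G_1(\mathbb R)^+$ stabilizes $Y$ and is transitive on $X_1^+$. Hence
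$$
Z=\pi(Y)=S_1\times Z_2
$$
for a closed irreducible subvariety $Z_2\subset S_2$ with $\dim Z_2<\dim Z$. The projections of the $F$-special points of $Z$ are $F$-special and dense in $Z_2$. By induction $Z_2$ is of Hodge type; when $Z$ is a curve, it is simply a special point. So $S_1\times Z_2$ is of Hodge type. ∎

*Proof of Theorem 1.2.* Let $\rho\colon G\to\mathrm{GL}(V)$ be the representation, and let $[x_0,g_0]$ be one of the given special points. The cocharacter $\mu_{x_0}$ factors through a torus defined over $\mathbb Q$, so it is defined over a number field $F\subset\mathbb C$.

Let $[x,g]$ be any of the given points. An isomorphism $V_{x_0}\to V_x$ is a $\mathbb Q$-linear automorphism $u$ of $V$ with
$$
\rho\circ\mu_x=u\,(\rho\circ\mu_{x_0})\,u^{-1}.
$$
The right-hand side is defined over $F$. Since $\rho$ is a closed immersion defined over $\mathbb Q$, the cocharacter $\mu_x$ is defined over $F$ too. All the given points are thus $F$-special. Being infinite in number, they are Zariski dense in the curve $Z$, and Theorem 1.3 applies.

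The points of one Hecke orbit have the form $[x_0,g]$ with $x_0$ fixed, which gives the last assertion. ∎

## References

[An] Y. André, Mumford–Tate groups of mixed Hodge structures and the theorem of the fixed part, *Compositio Math.* 82 (1992), 1–24.

[Br] F. Breuer, Special subvarieties of Drinfeld modular varieties, arXiv:math/0503452.

[De] P. Deligne, Variétés de Shimura: interprétation modulaire, et techniques de construction de modèles canoniques, *Proc. Sympos. Pure Math.* 33, Part 2 (1979), 247–289.

[Ed] B. Edixhoven, Special points on the product of two modular curves, *Compositio Math.* 114 (1998), 315–328.

[EY] B. Edixhoven and A. Yafaev, Subvarieties of Shimura varieties, *Ann. of Math.* 157 (2003), 621–645.

[ELMV] M. Einsiedler, E. Lindenstrauss, Ph. Michel and A. Venkatesh, Distribution of periodic torus orbits and Duke's theorem for cubic fields, *Ann. of Math.* 173 (2011), 815–885.

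[KY] B. Klingler and A. Yafaev, The André–Oort conjecture, *Ann. of Math.* 180 (2014), 867–925.

[Mi] J. S. Milne, Introduction to Shimura varieties, *Clay Math. Proc.* 4 (2005), 265–378.

[Mo1] B. Moonen, Linearity properties of Shimura varieties, I, *J. Algebraic Geom.* 7 (1998), 539–567.

[Mo2] B. Moonen, Linearity properties of Shimura varieties, II, *Compositio Math.* 114 (1998), 3–35.

[PST] J. Pila, A. N. Shankar and J. Tsimerman, Canonical heights on Shimura varieties and the André–Oort conjecture, with an appendix by H. Esnault and M. Groechenig, arXiv:2109.08788.

[Pi] R. Pink, A combination of the conjectures of Mordell–Lang and André–Oort, *Progr. Math.* 235 (2005), 251–282.

[RY] R. Richard and A. Yafaev, Height functions on Hecke orbits and the generalised André–Pink–Zannier conjecture, arXiv:2109.13718.

[RYZ] R. Richard, A. Yafaev and T. Zamojski, Homogeneous dynamics and unlikely intersections, arXiv:1809.03802.

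[UY] E. Ullmo and A. Yafaev, Galois orbits and equidistribution of special subvarieties: towards the André–Oort conjecture, *Ann. of Math.* 180 (2014), 823–865.

[Ya] A. Yafaev, On a result of Moonen on the moduli space of principally polarised abelian varieties, *Compositio Math.* 141 (2005), 1103–1108.
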